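\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bO}{\boldsymbol{0}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bDe}{\boldsymbol{\Delta}}
\newcommand{\bPh}{\boldsymbol{\Phi}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Gaussian Product Broadcast Channels With Common and Private Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
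\maketitle

\begin{abstract}
We consider the Gaussian product (parallel) broadcast channel in which each of $K$ receivers decodes a common message and a private message, and we determine its capacity region for every $K$. The subchannels may be vector channels. Each of them is degraded, but the order of the receivers may differ from one subchannel to another. Achievability follows from superposition coding with indirect decoding of the common message. The converse rests on a new extremal inequality, proved by integrating the information-estimation relation along a monotone path that is built from the weights of the supporting hyperplane. The same path gives the capacity region of a product of degraded discrete memoryless broadcast channels, which extends El Gamal's 1980 theorem from two receivers to any number.
\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, capacity region, common message, extremal inequality, mean squared error, monotone path, parallel Gaussian channels, superposition coding.
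\end{IEEEkeywords}

\section{Introduction}

The study of broadcast channels began with Cover \cite{Cover72}, and the degraded case was settled by Bergmans \cite{Bergmans73,Bergmans74} and Gallager \cite{Gallager74}. A basic model that is not degraded is a product of degraded subchannels whose orders disagree. It describes multicarrier transmission and fading with known channel state. With private messages only, it was solved by Hughes-Hartogs \cite{HH75} and Poltyrev \cite{Poltyrev77}, and the Gaussian solution for any number of receivers was developed in \cite{Tse97,LG01,GE01}. With a common message as well, El Gamal \cite{EG80} found the capacity region for two receivers; see \cite{JG04} for the power allocation. Both lines of work were later extended to multiple antennas, the first by Weingarten, Steinberg, and Shamai \cite{WSS06} and the second by Geng and Nair \cite{GN14}. Recent work on sums of broadcast channels \cite{GLN26} also concerns two receivers.

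For a common message and three or more receivers, the capacity region of the Gaussian product channel is posed as an open problem in \cite[Ch.~9]{EGK11}, and to our knowledge it has remained open. Conclusive results cover two message sets under further restrictions on the demands or the channel \cite{DT06,NEG09,WLSSV09,CL14}, and noiseless combination networks that have three receivers \cite{GT08} or are symmetric \cite{SLC15}. Nair and El Gamal \cite{NEG09} showed that the direct extension of the two-receiver scheme is already suboptimal for a three-receiver product channel. The recent preprint \cite{Cioffi26} proposes a general framework for Gaussian multiuser rate regions based on message atoms and successive decoding; our proofs do not use it.

This paper determines the capacity region for any number of receivers, any number of subchannels, and any degradation orders. The main step is an extremal inequality, and its proof uses a version of the inverse-MMSE inequality applied by Xu, Guang, Lu, and Chen \cite{XGLC20}. Building on Wang and Chen \cite{WC19}, they bounded a weighted sum of many conflicting entropies by differentiating along a monotone path. Each group of terms is conditioned on a companion copy of one selected observation, as in the doubling trick of \cite{GN14}, and the resulting minimum mean square error (MMSE) matrices are compared with Gaussian ones. In \cite{XGLC20} the observations are degraded, so the selected observations are nested. Here the receivers are pairwise incomparable, and the common message contributes a negative term for every one of them. Our observation is that the weights of the supporting hyperplane supply the order that the channel lacks. We cut every subchannel into slices and sort all the slices by two keys: the largest private weight and the total common weight among the receivers that see the slice. Along the resulting path, the coefficient of each conditional MMSE changes sign only once. The points of sign change play the role of the selected observations, and they are nested.

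Several further ingredients are borrowed. The slices are the incremental channels of Guo, Shamai, and Verd\'u \cite{GSV05}. The comparison with a Gaussian input is the single-crossing property of the MMSE \cite{GWSV11,BPPS13}. Strengthening the receivers with small weights is a form of channel enhancement \cite{WSS06,TY12}. Our bound on the common-message terms is a continuous version of Edmonds' greedy bound for submodular functions \cite{Edmonds70}; submodularity was applied to noiseless broadcast networks in \cite{SLC15}.

Section~\ref{sec:statement} describes the model and states the results. The extremal inequality is established in Section~\ref{sec:EI} and is used in Section~\ref{sec:MT} to prove the main theorem. Section~\ref{sec:conclusion} contains closing remarks. The appendices collect the facts on MMSE that we need and treat the scalar and discrete cases.

\section{Problem Statement and Main Result}\label{sec:statement}

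There are $K$ receivers and $L$ subchannels. The input of subchannel $l$ is a vector $X_l\in\mathbb{R}^{p_l}$, and receiver $k$ observes $Y_k=(Y_{k,l},l\in[1:L])$, where
\begin{equation}
Y_{k,l}=\boldsymbol{H}_{k,l}X_l+Z_{k,l}.
\end{equation}
The noise vectors $Z_{k,l}$ are standard Gaussian and are independent across subchannels and channel uses. We call $\bQ_{k,l}=\boldsymbol{H}_{k,l}^T\boldsymbol{H}_{k,l}$ the gain of receiver $k$ on subchannel $l$; it may be singular. Each subchannel is assumed to be degraded. That is, for each $l$ there is a strict total order $>_l$ on $[1:K]$, read ``is stronger than'', such that
\begin{equation}\label{eq:order}
j>_l k\quad\Longrightarrow\quad \bQ_{j,l}\succeq\bQ_{k,l}.
\end{equation}
Scalar subchannels always satisfy this condition. No relation between the orders $>_1,\ldots,>_L$ is assumed.

The input constraint is given by a nonempty compact convex set $\mathcal{S}$ of tuples $(\bS_l,l\in[1:L])$ of positive semi-definite matrices. This covers total, per-subchannel, and per-antenna power constraints. Logarithms are natural.

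The messages $M_0,M_1,\ldots,M_K$ are independent, and $M_k$ is uniform on $[1:\lceil e^{nR_k}\rceil]$. A code of length $n$ has the following components.
\begin{itemize}
\item An encoding function maps $(M_0,\ldots,M_K)$ to $X^n=(X_l(t),l\in[1:L],t\in[1:n])$. For some $(\bS_l)\in\mathcal{S}$ it must satisfy
\begin{equation}\label{eq:power}
\frac1n\sum_{t=1}^n\mathbb{E}\left[X_l(t)X_l(t)^T\right]\preceq\bS_l,\qquad l\in[1:L].
\end{equation}
\item There are $K$ decoding functions, of which the $k$th maps $Y_k^n$ to an estimate of $(M_0,M_k)$.
\end{itemize}

\begin{definition}
A tuple $(R_0,R_1,\ldots,R_K)$ of nonnegative rates is achievable if there are codes with these rates whose error probability at every receiver tends to zero as $n\to\infty$. The capacity region $\mathcal{R}^*$ is the closure of the set of achievable tuples.
\end{definition}

For positive semi-definite $\bQ$ and $\bSi$, write
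\begin{equation}
C(\bQ,\bSi)=\tfrac12\log\left|\bI+\bQ\bSi\right|.
\end{equation}

\begin{theorem}\label{thm:main}\it
$\mathcal{R}^*=\mathcal{R}$, where $\mathcal{R}$ is the set of nonnegative $(R_0,R_1,\ldots,R_K)$ such that
\begin{align}
R_k&\le\sum_{l=1}^L\rho_{k,l},& k&\in[1:K],\label{eq:private}\\
R_0+\sum_{l=1}^L\sum_{j\le_l k}\rho_{j,l}&\le\sum_{l=1}^L\left[C(\bQ_{k,l},\bS_l)-C(\bQ_{k,l},\bSi_{k,l})\right],& k&\in[1:K],\label{eq:common}
\end{align}
for some $(\bS_l)\in\mathcal{S}$, matrices $\bB_{k,l}\succeq\bO$ with $\sum_{k=1}^K\bB_{k,l}\preceq\bS_l$, and numbers $\rho_{k,l}$ satisfying
\begin{equation}\label{eq:layer}
0\le\rho_{k,l}\le C(\bQ_{k,l},\bSi_{k,l}+\bB_{k,l})-C(\bQ_{k,l},\bSi_{k,l}),\qquad\text{where}\quad\bSi_{k,l}=\sum_{j>_l k}\bB_{j,l}.
\end{equation}
\end{theorem}

No convex hull operation is needed. For scalar subchannels the boundary has an explicit form, which reduces to the marginal utility rule of \cite{Tse97} when $\mu_0=0$. We write $[x]^+=\max\{x,0\}$.

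\begin{corollary}\label{cor:scalar}\it
Let the subchannels be scalar with noise variances $N_{k,l}=1/Q_{k,l}\in(0,\infty)$, and let the total power be at most $P$. For all $\mu_0,\ldots,\mu_K\ge0$,
\begin{equation}
\max_{\mathcal{R}^*}\sum_{k=0}^K\mu_kR_k=\min_{\substack{\lambda_1,\ldots,\lambda_K\ge0\\ \lambda_1+\cdots+\lambda_K=\mu_0}}\ \max_{\substack{P_1,\ldots,P_L\ge0\\ P_1+\cdots+P_L\le P}}\ \frac12\sum_{l=1}^L\int_0^{P_l}\max_{j\in[0:K]}u_{j,l}(z)\,dz,
\end{equation}
where
\begin{equation}
u_{0,l}(z)=\sum_{k=1}^K\frac{\lambda_k}{z+N_{k,l}},\qquad
u_{j,l}(z)=\frac{\mu_j}{z+N_{j,l}}+\sum_{k=1}^K\lambda_k\left[\frac1{z+N_{k,l}}-\frac1{z+N_{j,l}}\right]^+,\quad j\in[1:K].
\end{equation}
\end{corollary}

Theorem~\ref{thm:main} also has a discrete counterpart. Let $k^-$ denote the next weaker receiver after $k$ on the subchannel under consideration, with $k^-=0$ if $k$ is the weakest.

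\begin{theorem}\label{thm:dm}\it
Consider a product of $L$ discrete memoryless broadcast channels without input constraints, in which $Y_{k,l}$ is a stochastically degraded version of $Y_{j,l}$ whenever $j>_lk$. Its capacity region is the closure of the set of nonnegative tuples satisfying \eqref{eq:private} and
\begin{equation}
R_0+\sum_{l=1}^L\sum_{j\le_l k}\rho_{j,l}\le\sum_{l=1}^LI(V_{k,l};Y_{k,l}),\qquad
0\le\rho_{k,l}\le I(V_{k,l};Y_{k,l}|V_{k^-,l}),
\end{equation}
for all $k$ and $l$. Here, for each $l$, the finite-valued auxiliary variables form a Markov chain that starts at $V_{0,l}$, passes through the $V_{k,l}$ from the weakest receiver to the strongest, and continues through $X_l$ to the outputs.
\end{theorem}

\begin{remark}
It is not enough to carry $M_0$ in a top layer that every receiver decodes while treating the rest as noise, as was first shown in \cite{NEG09}. For example, take $K=3$ and two scalar subchannels of unit power, with gains $(3,15,0)$ on the first and $(3,0,3)$ on the second. Choosing $B_{1,1}=1$ and all other $B_{k,l}=0$ shows that $R_0=R_1=\log2$ is achievable. With a Gaussian top layer, receiver 3 would force that layer to have rate $\log 2$ and to take all the power of the second subchannel. The message $M_1$ would then take all the power of the first, and receiver 2 would get nothing.
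\end{remark}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:MT}, Corollary~\ref{cor:scalar} in Appendix~\ref{app:scalar}, and Theorem~\ref{thm:dm} in Appendix~\ref{app:dm}.

\section{An Extremal Inequality}\label{sec:EI}

Let $\kappa_l(j)$ be the strongest receiver on subchannel $l$ among $j,j+1,\ldots,K$, and put $\tilde{\bQ}_{j,l}=\bQ_{\kappa_l(j),l}$. The smaller of two matrices that are comparable in the positive semi-definite order is denoted by $\wedge$.

\begin{theorem}\label{thm:EI}\it
Let $\lambda_1,\ldots,\lambda_K\ge0$ and $0\le\mu_1\le\cdots\le\mu_K$. Let $X^n$ satisfy \eqref{eq:power}, and let $W_0,\ldots,W_K$ be finite-valued random variables such that $(X^n,W_0,\ldots,W_K)$ is independent of the channel noise. Put $U_j=(W_0,W_{j+1},\ldots,W_K)$ for $j\in[0:K]$. Then there are matrices
\begin{equation}\label{eq:nested}
\bO=\bTh_{0,l}\preceq\bTh_{1,l}\preceq\cdots\preceq\bTh_{K,l}\preceq\bS_l,\qquad l\in[1:L],
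\end{equation}
such that, with $d_{j,l}(\bQ)=C(\bQ,\bTh_{j,l})-C(\bQ,\bTh_{j-1,l})$,
\begin{align}
&\frac1n\sum_{k=1}^K\lambda_kI(W_0;Y_k^n)+\frac1n\sum_{j=1}^K\mu_jI(W_j;Y_j^n|U_j)\nonumber\\
&\qquad\le\sum_{k=1}^K\lambda_k\sum_{l=1}^L\Big[C(\bQ_{k,l},\bS_l)-\sum_{j=1}^Kd_{j,l}(\bQ_{k,l}\wedge\tilde{\bQ}_{j,l})\Big]+\sum_{j=1}^K\mu_j\sum_{l=1}^Ld_{j,l}(\tilde{\bQ}_{j,l}).\label{eq:EI}
\end{align}
\end{theorem}

\begin{remark}
When all $\lambda_k$ vanish, \eqref{eq:EI} is the known converse for private messages: one replaces $Y_j$ by the enhanced output with gains $\tilde{\bQ}_{j,l}$ and obtains a degraded channel. That replacement is too lossy for the terms $I(W_0;Y_k^n)$, because the common message must reach the original receivers. These terms are the reason for the construction below.
\end{remark}

For a tuple $\bG=(\bG_l,l\in[1:L])$ of positive semi-definite matrices, let $Y_{\bG}^n$ consist of the outputs $\bG_l^{1/2}X_l(t)+Z_l(t)$ with independent standard Gaussian noises. Tuples are compared componentwise. The output $Y_k^n$ is statistically equivalent to $Y^n_{\bQ_k}$, where $\bQ_k=(\bQ_{k,l},l\in[1:L])$. Define
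\begin{equation}
\bE_l(\bG|U)=\frac1n\sum_{t=1}^n\cov\big(X_l(t)\,\big|\,Y_{\bG}^n,U\big),\qquad
\Gamma(\bQ,\bTh)=\bTh(\bI+\bQ\bTh)^{-1},
\end{equation}
where $\cov(\cdot|\cdot)$ is the error covariance matrix of the conditional mean. Thus $\Gamma(\bQ,\bTh)$ is the MMSE matrix of a Gaussian input with covariance $\bTh$ observed with gain $\bQ$. The proof of Theorem~\ref{thm:EI} has four steps.

\subsection{Constructing the Monotone Path}\label{sec:path}

A \emph{slice} is a pair $e=(l,k)$. Its increment is $\bQ_{k,l}-\bQ_{k^-,l}\succeq\bO$, where $\bQ_{0,l}=\bO$. Its \emph{audience} is
\begin{equation}
\mathcal{A}(e)=\{i\in[1:K]:i\ge_lk\}.
\end{equation}
Hence $\bQ_{i,l}$ is the sum of the increments of those slices of subchannel $l$ whose audience contains $i$. We attach two keys to each slice:
\begin{equation}
m(e)=\max\mathcal{A}(e),\qquad\nu(e)=\sum_{i\in\mathcal{A}(e)}\lambda_i.
\end{equation}
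The maximum refers to the usual order of the integers, so $m(e)$ is a member of the audience with the largest private weight.

Sort all $KL$ slices by decreasing $m$. Break ties by decreasing $\nu$, then by decreasing $|\mathcal{A}|$, and then arbitrarily. Call the resulting list $e_1,\ldots,e_{KL}$. The path $\bG(\gamma)$, $\gamma\in[0,KL]$, starts at $\bG(0)=\bO$. During $[r-1,r]$ it adds the increment of $e_r$ at constant speed to the subchannel of $e_r$, and leaves the other subchannels unchanged. For $\gamma\in[r-1,r)$ we write $\mathcal{A}(\gamma)$, $m(\gamma)$, and $\nu(\gamma)$ for the values at $e_r$. The path has three properties.

\subsubsection{}
If $k<_lk'$, then $\mathcal{A}(l,k)$ strictly contains $\mathcal{A}(l,k')$, so $(l,k)$ precedes $(l,k')$ in the list. Each subchannel is therefore traversed from its weakest receiver to its strongest. In particular, $\bG_l(\gamma)$ is comparable with every $\bQ_{k,l}$, and we may define
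\begin{equation}
\bG^{(k)}_l(\gamma)=\bQ_{k,l}\wedge\bG_l(\gamma).
\end{equation}
The path $\bG^{(k)}$ runs from $\bO$ to $\bQ_k$. With a dot denoting $d/d\gamma$, it satisfies
\begin{equation}\label{eq:subpath}
\bG^{(k)}(\gamma)\preceq\bG(\gamma),\qquad\dot{\bG}^{(k)}(\gamma)=\mathbf{1}\{k\in\mathcal{A}(\gamma)\}\,\dot{\bG}(\gamma),
\end{equation}
the second relation holding at all noninteger $\gamma$.

\subsubsection{}
The slices with $m(e)\ge j$ form an initial segment of the list. Let $\tau_j$ be their number, so that $0=\tau_{K+1}\le\tau_K\le\cdots\le\tau_1=KL$. On subchannel $l$ these are the slices $(l,k)$ with $k\le_l\kappa_l(j)$. Hence
\begin{equation}\label{eq:tau}
\bG_l(\tau_j)=\tilde{\bQ}_{j,l}\succeq\bQ_{j,l}.
\end{equation}

\subsubsection{}
On $[\tau_{j+1},\tau_j)$ we have $m(\gamma)=j$, and $\nu(\gamma)$ is nonincreasing.

\subsection{Derivative Along the Path}

For $j\in[0:K]$, let
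\begin{equation}
g_j(\gamma)=\frac1nI\big(X^n;Y^n_{\bG(\gamma)}\,\big|\,U_j\big).
\end{equation}
By Lemma~\ref{lem:immse} in Appendix~\ref{app:pre}, $g_j(\gamma)$ is the integral over $[0,\gamma]$ of
\begin{equation}\label{eq:deriv}
g_j'(\gamma)=\frac12\sum_{l=1}^L\tr\left\{\dot{\bG}_l(\gamma)\,\bE_l(\bG(\gamma)|U_j)\right\}.
\end{equation}
Now apply the same lemma along $\bG^{(k)}$. Using \eqref{eq:subpath}, we get
\begin{align}
\frac1nI(X^n;Y_k^n|W_0)&=\int_0^{KL}\mathbf{1}\{k\in\mathcal{A}(\gamma)\}\,\frac12\sum_{l=1}^L\tr\left\{\dot{\bG}_l(\gamma)\,\bE_l(\bG^{(k)}(\gamma)|W_0)\right\}d\gamma\nonumber\\
&\ge\int_0^{KL}\mathbf{1}\{k\in\mathcal{A}(\gamma)\}\,g'_{m(\gamma)}(\gamma)\,d\gamma.\label{eq:greedy}
\end{align}
The inequality follows from Lemma~\ref{lem:dp}, since $\bG^{(k)}(\gamma)\preceq\bG(\gamma)$ and $W_0$ is a function of $U_{m(\gamma)}$. In this way all $K$ receivers are referred to the single path $\bG$.

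\subsection{Upper Bound of the Left-Hand Side of \eqref{eq:EI}}\label{sec:upper}

We first treat the common-message terms. We have $I(W_0;Y_k^n)=I(X^n;Y_k^n)-I(X^n;Y_k^n|W_0)$. Moreover, $I(X^n;Y_k^n)\le n\sum_lC(\bQ_{k,l},\bS_l)$ by the maximum entropy property of the Gaussian law and the concavity of $\log|\cdot|$. Multiplying \eqref{eq:greedy} by $\lambda_k$ and summing over $k$ gives
\begin{equation}\label{eq:commonbound}
\frac1n\sum_{k=1}^K\lambda_kI(W_0;Y_k^n)\le\sum_{k=1}^K\sum_{l=1}^L\lambda_kC(\bQ_{k,l},\bS_l)-\sum_{j=1}^K\int_{\tau_{j+1}}^{\tau_j}\nu(\gamma)g_j'(\gamma)\,d\gamma.
\end{equation}

For the private-message terms, note that $U_{j-1}=(W_j,U_j)$. By \eqref{eq:tau} and data processing,
\begin{equation}
\frac1nI(W_j;Y_j^n|U_j)\le\frac1nI\big(W_j;Y^n_{\bG(\tau_j)}\,\big|\,U_j\big)=g_j(\tau_j)-g_{j-1}(\tau_j).
\end{equation}
Put $\mu_{K+1}=\mu_K$. Since $g_K(\tau_{K+1})=0$ and $g_0\ge0$, it follows that
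\begin{equation}\label{eq:privatebound}
\frac1n\sum_{j=1}^K\mu_jI(W_j;Y_j^n|U_j)\le\sum_{j=1}^K\left[\mu_jg_j(\tau_j)-\mu_{j+1}g_j(\tau_{j+1})\right].
\end{equation}

Adding \eqref{eq:commonbound} and \eqref{eq:privatebound} shows that the left-hand side of \eqref{eq:EI} is at most
\begin{equation}\label{eq:integral}
\sum_{k=1}^K\sum_{l=1}^L\lambda_kC(\bQ_{k,l},\bS_l)+\sum_{j=1}^K\int_0^{\tau_j}w_j(\gamma)g_j'(\gamma)\,d\gamma,
\end{equation}
where
\begin{equation}
w_j(\gamma)=\begin{cases}\mu_j-\mu_{j+1},&0\le\gamma<\tau_{j+1},\\ \mu_j-\nu(\gamma),&\tau_{j+1}\le\gamma<\tau_j.\end{cases}
\end{equation}
The first value is nonpositive. The second is nondecreasing in $\gamma$ by the third property of the path. Hence there is an integer $\gamma_j\in[\tau_{j+1},\tau_j]$, which we call the $j$th \emph{pivot}, such that
\begin{equation}\label{eq:sign}
w_j\le0\ \text{ on }[0,\gamma_j),\qquad w_j\ge0\ \text{ on }[\gamma_j,\tau_j).
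\end{equation}
The pivots are ordered, because $\gamma_j\le\tau_j\le\gamma_{j-1}$.

\subsection{Gaussian Comparison at the Pivots}\label{sec:pivot}

Lemma~\ref{lem:equiv} in Appendix~\ref{app:pre} provides matrices $\bTh_l(\bG|U)$, lying between $\bO$ and $\bS_l$, such that
\begin{equation}\label{eq:equiv}
\bE_l(\bG|U)=\Gamma\big(\bG_l,\bTh_l(\bG|U)\big).
\end{equation}
They can only decrease when $\bG$ increases or $U$ is refined. Define $\bTh_{0,l}=\bO$ and
\begin{equation}
\bTh_{j,l}=\bTh_l(\bG(\gamma_j)|U_j),\qquad j\in[1:K].
\end{equation}
For $j\ge2$ we have $\gamma_{j-1}\ge\gamma_j$, and $U_j$ is a function of $U_{j-1}$. Therefore \eqref{eq:nested} holds.

Let $\hat g_j(\gamma)=\sum_lC(\bG_l(\gamma),\bTh_{j,l})$. Its derivative is
\begin{equation}\label{eq:gderiv}
\hat g_j'(\gamma)=\frac12\sum_{l=1}^L\tr\left\{\dot{\bG}_l(\gamma)\,\Gamma(\bG_l(\gamma),\bTh_{j,l})\right\}.
\end{equation}
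For $\gamma\le\gamma_j$ we have $\bTh_l(\bG(\gamma)|U_j)\succeq\bTh_{j,l}$, and for $\gamma\ge\gamma_j$ the reverse inequality holds. Compare \eqref{eq:deriv} with \eqref{eq:gderiv}, using \eqref{eq:equiv} and part 2) of Lemma~\ref{lem:gamma}. This gives $g_j'\ge\hat g_j'$ before the pivot and $g_j'\le\hat g_j'$ after it. By \eqref{eq:sign},
\begin{equation}\label{eq:compare}
\int_0^{\tau_j}w_jg_j'\,d\gamma\le\int_0^{\tau_j}w_j\hat g_j'\,d\gamma.
\end{equation}

It remains to evaluate the right-hand side. The $l$th term of \eqref{eq:gderiv} depends on $\bG_l$ alone, and $\bG_l^{(k)}$ coincides with $\bG_l$ whenever $\bG_l^{(k)}$ is moving. Hence
\begin{equation}\label{eq:exact}
\int_0^{\tau}\mathbf{1}\{k\in\mathcal{A}(\gamma)\}\,\hat g_j'(\gamma)\,d\gamma=\sum_{l=1}^LC\big(\bQ_{k,l}\wedge\bG_l(\tau),\bTh_{j,l}\big),\qquad\tau\in[0,KL].
\end{equation}
Put $f_{K+1,l}=0$ and
\begin{equation}
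f_{j,l}(\bTh)=\mu_jC(\tilde{\bQ}_{j,l},\bTh)-\sum_{k=1}^K\lambda_kC(\bQ_{k,l}\wedge\tilde{\bQ}_{j,l},\bTh),\qquad j\in[1:K].
\end{equation}
By \eqref{eq:tau} and \eqref{eq:exact}, the right-hand side of \eqref{eq:compare} equals $\sum_l[f_{j,l}(\bTh_{j,l})-f_{j+1,l}(\bTh_{j,l})]$. Summing over $j$ and using $f_{1,l}(\bO)=0$, we obtain
\begin{equation}
\sum_{j=1}^K\int_0^{\tau_j}w_jg_j'\,d\gamma\le\sum_{l=1}^L\sum_{j=1}^K\left[f_{j,l}(\bTh_{j,l})-f_{j,l}(\bTh_{j-1,l})\right].
\end{equation}
Substituting this into \eqref{eq:integral} gives \eqref{eq:EI} and proves Theorem~\ref{thm:EI}.

\begin{remark}
In \cite{XGLC20} the companion observation comes from rotating the source with an independent Gaussian vector, whose covariance is fixed in advance by the Karush-Kuhn-Tucker conditions. Here the other letters and subchannels, observed at the pivot, serve as the companion, and the Gaussian covariance is read off from the MMSE at that point. No rotation is therefore needed.
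\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:MT}

We first show that $\mathcal{R}\subseteq\mathcal{R}^*$. We then describe $\mathcal{R}$ through the supporting hyperplanes of a convex set in $\mathbb{R}^{2K}$, and finally match each hyperplane by means of Theorem~\ref{thm:EI}. Parameters $(\bS_l,\bB_{k,l},\rho_{k,l})$ are called \emph{admissible} if they satisfy the conditions listed after \eqref{eq:common}, including \eqref{eq:layer}. For admissible parameters, part 4) of Lemma~\ref{lem:gamma} gives
\begin{equation}\label{eq:stronger}
\rho_{j,l}\le C(\bQ_{k,l},\bSi_{j,l}+\bB_{j,l})-C(\bQ_{k,l},\bSi_{j,l}),\qquad j\le_lk.
\end{equation}

\subsection{Achievability}\label{sec:ach}

Take a point of $\mathcal{R}$ together with its parameters, and put $\bB_{0,l}=\bS_l-\sum_{k=1}^K\bB_{k,l}$. Multiply all covariance matrices by $1-\epsilon$. By continuity, we can lower the positive rates by amounts that vanish with $\epsilon$, so that \eqref{eq:private} still holds and the upper bounds in \eqref{eq:common} and \eqref{eq:layer} are strict whenever the quantity bounded is positive. We keep the same symbols for the modified quantities.

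Split $M_k$ into submessages $M_{k,l}$ of rates $\rho_{k,l}$. For each $l$, draw codewords $X_{0,l}^n(m_0)$ with i.i.d.\ $\mathcal{N}(\bO,\bB_{0,l})$ letters. For each $k\in[1:K]$, draw codewords $X_{k,l}^n(m_0,m_{k,l})$ with i.i.d.\ $\mathcal{N}(\bO,\bB_{k,l})$ letters. All codewords are independent, so every value of $m_0$ has its own private codebooks. The input of subchannel $l$ is the sum of the $K+1$ selected codewords. If the empirical second moment matrix on some subchannel is not dominated by the original $\bS_l$, the encoder sends zeros instead. All letters lie in the range of $\bS_l$, so this event has vanishing probability by the law of large numbers. We count it as an error and analyze the unmodified input.

Receiver $k$ first decodes $M_0$ indirectly, as in \cite{NEG09}; this step is skipped if $R_0=0$. Put
\begin{equation}
V_{k,l}=X_{0,l}+\sum_{j\le_lk}X_{j,l},\qquad V_k=(V_{k,l},l\in[1:L]).
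\end{equation}
Under the random codebook, the transmitted pair $(V_k^n,Y_k^n)$ is i.i.d., and $I_k=I(V_k;Y_k)$ equals the right-hand side of \eqref{eq:common}. The receiver looks for the unique $m_0$ for which some choice of $(m_{j,l}:j\le_lk,\ l\in[1:L])$ makes the information density of $(V_k^n,Y_k^n)$ exceed $n(I_k-\delta)$. The transmitted choice passes this test with probability tending to one. Any choice with an incorrect $m_0$ gives a sequence $V_k^n$ that is independent of $Y_k^n$, so it passes with probability at most $e^{-n(I_k-\delta)}$. The number of choices has exponent $R_0+\sum_l\sum_{j\le_lk}\rho_{j,l}<I_k$. For small $\delta$, the union bound shows that the error probability vanishes.

Knowing $M_0$, receiver $k$ subtracts $X_{0,l}^n$ from subchannel $l$. It then decodes and subtracts the layers $j\le_lk$ one by one, starting with the weakest. When layer $j$ is decoded, the remaining interference is Gaussian with covariance $\bSi_{j,l}$. The step succeeds because \eqref{eq:stronger} is strict whenever $\rho_{j,l}>0$. Thus receiver $k$ recovers every $M_{k,l}$. Letting $\epsilon\to0$ proves $\mathcal{R}\subseteq\mathcal{R}^*$.

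\subsection{Supporting Hyperplane Characterization}\label{sec:hyper}

For admissible parameters, define
\begin{equation}\label{eq:cr}
c_k=\sum_{l=1}^L\Big[C(\bQ_{k,l},\bS_l)-C(\bQ_{k,l},\bSi_{k,l})-\sum_{j\le_lk}\rho_{j,l}\Big],\qquad r_k=\sum_{l=1}^L\rho_{k,l}.
\end{equation}
Summing \eqref{eq:stronger} over $j\le_lk$ shows that $c_k\ge0$. Let $\mathcal{V}$ be the set of nonnegative vectors in $\mathbb{R}^{2K}$ that are dominated componentwise by some such $(c_1,\ldots,c_K,r_1,\ldots,r_K)$. By definition,
\begin{equation}\label{eq:lift}
(R_0,R_1,\ldots,R_K)\in\mathcal{R}\quad\Longleftrightarrow\quad(R_0,\ldots,R_0,R_1,\ldots,R_K)\in\mathcal{V}.
\end{equation}

\begin{lemma}\label{lem:convex}\it
The set $\mathcal{V}$ is compact and convex.
\end{lemma}

\begin{IEEEproof}
The admissible parameters form a compact set, so $\mathcal{V}$ is compact. It therefore suffices to prove midpoint convexity. Take two admissible parameter sets, marked by one and two primes, and let $\bS_l$ and $\rho_{k,l}$ be the arithmetic means of their values.

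Fix a subchannel, drop the index $l$, and number the receivers from the strongest to the weakest. Put $\bPh_k'=\bB_1'+\cdots+\bB_k'$, so that $\bSi_k'=\bPh_{k-1}'$, and define $\bPh_k''$ likewise. We shall construct matrices $\bO=\bPh_0\preceq\bPh_1\preceq\cdots\preceq\bPh_K\preceq\bS$ such that
\begin{align}
2C(\bQ_k,\bPh_k)&=C(\bQ_k,\bPh_k')+C(\bQ_k,\bPh_k''),\label{eq:mid1}\\
2C(\bQ_k,\bPh_{k-1})&\le C(\bQ_k,\bPh_{k-1}')+C(\bQ_k,\bPh_{k-1}'').\label{eq:mid2}
\end{align}
With $\bB_k=\bPh_k-\bPh_{k-1}$, the new parameters are then admissible. Since $C(\bQ,\cdot)$ is concave, their vector \eqref{eq:cr} dominates the midpoint of the two given vectors.

We use the geometric mean $\bA\#\bA'$ of positive definite matrices \cite[Ch.~4]{Bhatia07}. It is monotone in both arguments and satisfies
\begin{equation}
|\bA\#\bA'|=\sqrt{|\bA||\bA'|},\qquad\bA\#\bA'\preceq\tfrac12(\bA+\bA'),\qquad(\bA+\bDe)\#(\bA'+\bDe)\succeq\bA\#\bA'+\bDe\quad(\bDe\succeq\bO).
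\end{equation}
Suppose first that all gains are invertible. Put $\bN_k=\bQ_k^{-1}$, so that $\bN_1\preceq\cdots\preceq\bN_K$, and define
\begin{equation}
\bPh_k=(\bPh_k'+\bN_k)\#(\bPh_k''+\bN_k)-\bN_k,\qquad k\in[1:K].
\end{equation}
Then \eqref{eq:mid1} holds and $\bPh_K\preceq\bS$. Moreover,
\begin{equation}
\bPh_k+\bN_k\succeq(\bPh_{k-1}'+\bN_k)\#(\bPh_{k-1}''+\bN_k)\succeq\bPh_{k-1}+\bN_k.
\end{equation}
The last step uses $\bDe=\bN_k-\bN_{k-1}$ for $k\ge2$, and is an equality for $k=1$. Hence $\bPh_k\succeq\bPh_{k-1}$, and taking determinants in the last step gives \eqref{eq:mid2}. For singular gains, apply the construction to $\bQ_k+\epsilon\bI$. The resulting matrices lie between $\bO$ and $\bS$, so we can pass to a convergent subsequence as $\epsilon\to0$.
\end{IEEEproof}

For nonnegative weight vectors $\lambda$ and $\mu$, let
\begin{equation}\label{eq:support}
h(\lambda,\mu)=\max\sum_{k=1}^K(\lambda_kc_k+\mu_kr_k),
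\end{equation}
where the maximum is over admissible parameters. The set $\mathcal{V}$ is compact and convex, and it contains every nonnegative vector dominated by one of its points. So any nonnegative vector outside $\mathcal{V}$ is strictly separated from it by a hyperplane with a nonnegative normal. By \eqref{eq:lift}, a nonnegative rate tuple belongs to $\mathcal{R}$ if and only if
\begin{equation}\label{eq:dual}
\sum_{k=1}^K(\lambda_kR_0+\mu_kR_k)\le h(\lambda,\mu)\qquad\text{for all }\lambda,\mu\in\mathbb{R}_+^K.
\end{equation}

\subsection{Converse}\label{sec:converse}

Let $(R_0,\ldots,R_K)$ be achievable and fix $\lambda,\mu\in\mathbb{R}_+^K$. Relabel the receivers so that $\mu_1\le\cdots\le\mu_K$, and set $W_k=M_k$. Since $M_j$ is independent of $U_j$, Fano's inequality gives
\begin{equation}\label{eq:fano}
\sum_{k=1}^K(\lambda_kR_0+\mu_kR_k)\le\frac1n\sum_{k=1}^K\lambda_kI(W_0;Y_k^n)+\frac1n\sum_{j=1}^K\mu_jI(W_j;Y_j^n|U_j)+o(1).
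\end{equation}
By Theorem~\ref{thm:EI}, it suffices to show that the right-hand side of \eqref{eq:EI} is at most $h(\lambda,\mu)$.

On subchannel $l$, we hand the $j$th layer to receiver $\kappa_l(j)$, whose actual gain is $\tilde{\bQ}_{j,l}$. That is, we set
\begin{equation}\label{eq:assign}
\bB_{k,l}=\sum_{j:\,\kappa_l(j)=k}(\bTh_{j,l}-\bTh_{j-1,l}),\qquad\rho_{k,l}=\sum_{j:\,\kappa_l(j)=k}d_{j,l}(\bQ_{k,l}).
\end{equation}
Fix $k$ and $l$. Since $\kappa_l(1)\ge_l\kappa_l(2)\ge_l\cdots\ge_l\kappa_l(K)$, there are integers $0\le a\le b\le K$ such that
\begin{equation}\label{eq:ab}
\{j:\kappa_l(j)>_lk\}=[1:a],\qquad\{j:\kappa_l(j)\ge_lk\}=[1:b].
\end{equation}
Then $\bSi_{k,l}=\bTh_{a,l}$ and $\bSi_{k,l}+\bB_{k,l}=\bTh_{b,l}$. The sum defining $\rho_{k,l}$ telescopes, so the upper bound in \eqref{eq:layer} holds with equality and the parameters are admissible. Furthermore,
\begin{equation}
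\sum_{j=1}^Kd_{j,l}(\bQ_{k,l}\wedge\tilde{\bQ}_{j,l})=\sum_{j\le a}d_{j,l}(\bQ_{k,l})+\sum_{j>a}d_{j,l}(\tilde{\bQ}_{j,l})=C(\bQ_{k,l},\bSi_{k,l})+\sum_{i\le_lk}\rho_{i,l}.
\end{equation}
Thus the coefficient of $\lambda_k$ on the right-hand side of \eqref{eq:EI} is exactly $c_k$. Finally, $\kappa_l(j)\ge j$ implies $\mu_{\kappa_l(j)}\ge\mu_j$, and $d_{j,l}\ge0$. Therefore
\begin{equation}
\sum_{j=1}^K\mu_j\sum_{l=1}^Ld_{j,l}(\tilde{\bQ}_{j,l})\le\sum_{k=1}^K\mu_kr_k.
\end{equation}
So the right-hand side of \eqref{eq:EI} is at most $h(\lambda,\mu)$. Letting $n\to\infty$ in \eqref{eq:fano} yields \eqref{eq:dual}. Since $\mathcal{R}$ is closed, $\mathcal{R}^*\subseteq\mathcal{R}$, and Theorem~\ref{thm:main} is proved.

\section{Conclusion}\label{sec:conclusion}

We have determined the capacity region of a product of degraded broadcast channels with a common message and $K$ private messages, in both the vector Gaussian and the discrete memoryless settings. The technical contribution is a monotone path that depends on the supporting hyperplane. It allows the inverse-MMSE inequality used in \cite{XGLC20} to be applied to receivers that are not comparable. Two restrictions remain. Each subchannel must be degraded, so the general multi-antenna channel with three or more receivers is not covered. We also do not treat messages addressed to intermediate groups of receivers, for which superposition coding can fail even in noiseless networks \cite{SPD16}. It would be interesting to know which of these message sets admit a similar ordering of the slices.

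\appendices

\section{Preliminaries on MMSE}\label{app:pre}

In this appendix $X^n$ satisfies \eqref{eq:power}, the variables $U$ and $U'$ are finite-valued, and $(X^n,U,U')$ is independent of all noises. We repeatedly use the following fact. If $Y_{\bG}^n$ and $Y_{\bDe}^n$ have independent noises, their joint likelihood depends on the observations only through $\bG_l^{1/2}Y_{\bG,l}(t)+\bDe_l^{1/2}Y_{\bDe,l}(t)$, up to a factor not involving the input. The pair is therefore statistically equivalent to $Y_{\bG+\bDe}^n$.

\begin{lemma}[Information-Estimation Relation]\label{lem:immse}\it
For $\bG,\bDe\succeq\bO$,
\begin{equation}
I(X^n;Y_{\bG+\bDe}^n|U)-I(X^n;Y_{\bG}^n|U)=\frac n2\int_0^1\sum_{l=1}^L\tr\left\{\bDe_l\,\bE_l(\bG+\theta\bDe|U)\right\}d\theta.
\end{equation}
\end{lemma}

\begin{IEEEproof}
By \cite[Theorem 2]{GSV05}, a random vector $X$ with finite second moment, observed as $Y=\sqrt\theta\boldsymbol{H}X+Z$ in standard Gaussian noise, satisfies $\frac{d}{d\theta}I(X;Y)=\frac12\mathbb{E}\|\boldsymbol{H}(X-\mathbb{E}[X|Y])\|^2$. The left-hand side of the lemma equals $I(X^n;Y_{\bDe}^n|Y_{\bG}^n,U)$. Apply the cited formula under the conditional law of $X^n$ given $(Y_{\bG}^n,U)$, integrate over $\theta\in[0,1]$, and average.
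\end{IEEEproof}

\begin{lemma}[Data Processing for MMSE]\label{lem:dp}\it
If $\bG\preceq\bG'$ and $U$ is a function of $U'$, then $\bE_l(\bG'|U')\preceq\bE_l(\bG|U)$.
\end{lemma}

\begin{IEEEproof}
Represent $Y_{\bG'}^n$ by the pair $(Y_{\bG}^n,Y_{\bG'-\bG}^n)$. The conditional mean has the smallest error covariance matrix among all estimators based on the same data.
\end{IEEEproof}

\begin{lemma}\label{lem:gamma}\it
For positive semi-definite matrices, the following hold.
\begin{enumerate}
\item $\Gamma(\bDe,\Gamma(\bQ,\bTh))=\Gamma(\bQ+\bDe,\bTh)$.
\item $\Gamma(\bQ,\bTh)\preceq\Gamma(\bQ,\bTh')$ if and only if $\bTh\preceq\bTh'$.
\item If $\bO\preceq\bE\preceq\Gamma(\bQ,\bS)$, then $\bE=\Gamma(\bQ,\bTh)$ for a unique $\bTh$, and $\bO\preceq\bTh\preceq\bS$.
\item If $\bTh\preceq\bTh'$, then $C(\bQ,\bTh')-C(\bQ,\bTh)$ is nonnegative and nondecreasing in $\bQ$.
\end{enumerate}
\end{lemma}

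\begin{IEEEproof}
The continuous map $\Gamma(\bQ,\cdot)$ sends the positive semi-definite cone into $\mathcal{D}=\{\bE\succeq\bO:\bQ^{1/2}\bE\bQ^{1/2}\prec\bI\}$. The map $\bE\mapsto\bE(\bI-\bQ\bE)^{-1}$ is continuous on $\mathcal{D}$. On positive definite arguments the two maps are $(\bTh^{-1}+\bQ)^{-1}$ and $(\bE^{-1}-\bQ)^{-1}$. There they are mutually inverse and order preserving, and 1) is immediate. These properties extend to singular arguments by adding $\epsilon\bI$ and letting $\epsilon\to0$. This proves 1) and 2). It also proves 3), because a positive semi-definite matrix dominated by a member of $\mathcal{D}$ lies in $\mathcal{D}$. Finally, $C(\bO,\bTh)=0$ and $\frac{d}{d\theta}C(\bQ+\theta\bDe,\bTh)=\frac12\tr\{\bDe\,\Gamma(\bQ+\theta\bDe,\bTh)\}$, so 4) follows from 2).
\end{IEEEproof}

\begin{lemma}[Equivalent Gaussian Covariance]\label{lem:equiv}\it
There is a unique matrix $\bTh_l(\bG|U)\succeq\bO$ satisfying \eqref{eq:equiv}, and $\bTh_l(\bG|U)\preceq\bS_l$. If $\bG\preceq\bG'$ and $U$ is a function of $U'$, then $\bTh_l(\bG'|U')\preceq\bTh_l(\bG|U)$.
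\end{lemma}

\begin{IEEEproof}
We first show that
\begin{equation}\label{eq:linear}
\bE_l(\bG+\bDe|U)\preceq\Gamma\big(\bDe_l,\bE_l(\bG|U)\big).
\end{equation}
Write $\bE=\bE_l(\bG|U)$ and $\hat X(t)=\mathbb{E}[X_l(t)|Y_{\bG}^n,U]$. Put $\bA=\bE\bDe_l^{1/2}(\bI+\bDe_l^{1/2}\bE\bDe_l^{1/2})^{-1}$. Given the additional observation $Y_{\bDe}^n$, estimate $X_l(t)$ by
\begin{equation}
\hat X(t)+\bA\big(Y_{\bDe,l}(t)-\bDe_l^{1/2}\hat X(t)\big).
\end{equation}
Averaged over $t$, the error covariance of this estimator is
\begin{equation}
(\bI-\bA\bDe_l^{1/2})\bE(\bI-\bA\bDe_l^{1/2})^T+\bA\bA^T=\bE-\bA\bDe_l^{1/2}\bE=\Gamma(\bDe_l,\bE),
\end{equation}
which proves \eqref{eq:linear}.

Since $\bE_l(\bO|U)\preceq\bS_l$, inequality \eqref{eq:linear} gives $\bE_l(\bG|U)\preceq\Gamma(\bG_l,\bS_l)$. Part 3) of Lemma~\ref{lem:gamma} now gives existence, uniqueness, and the bound by $\bS_l$. For monotonicity, Lemma~\ref{lem:dp}, inequality \eqref{eq:linear}, and part 1) of Lemma~\ref{lem:gamma} yield
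\begin{equation}
\Gamma\big(\bG_l',\bTh_l(\bG'|U')\big)\preceq\bE_l(\bG'|U)\preceq\Gamma\big(\bG_l'-\bG_l,\bE_l(\bG|U)\big)=\Gamma\big(\bG_l',\bTh_l(\bG|U)\big).
\end{equation}
Part 2) completes the proof.
\end{IEEEproof}

For invertible matrices, Lemma~\ref{lem:equiv} says that $\bE_l(\bG|U)^{-1}-\bG_l$ is nondecreasing in $\bG$. It is a block version of the inverse-MMSE inequality used in \cite{WC19,XGLC20}; see also \cite{GWSV11,BPPS13}.

\section{Proof of Corollary~\ref{cor:scalar}}\label{app:scalar}

By Theorem~\ref{thm:main} and \eqref{eq:lift}, the quantity to be computed is the maximum of $\mu_0\min_kc_k+\sum_k\mu_kr_k$ over $\mathcal{V}$. By Lemma~\ref{lem:convex} and the minimax theorem, it equals the minimum of $h(\lambda,\mu)$ over $\lambda\in\mathbb{R}_+^K$ with $\sum_k\lambda_k=\mu_0$. Once the powers $S_l=P_l$ are fixed, the maximization in \eqref{eq:support} separates over the subchannels.

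Fix a subchannel, drop the index $l$ from the other symbols, and number the receivers from the strongest to the weakest, so that $N_1\le\cdots\le N_K$. Put $\Lambda_j=\lambda_1+\cdots+\lambda_j$. Layer $j$ occupies the interval $[\Sigma_j,\Sigma_j+B_j]$, and the remaining upper part of $[0,P_l]$ is the common layer. Let $\rho_j$ be a fraction $\theta_j\in[0,1]$ of its upper bound in \eqref{eq:layer}. The contribution of the subchannel to \eqref{eq:support} is one half of an integral over $[0,P_l]$. The integrand is $u_0(z)$ on the common layer, and on layer $j$ it is
\begin{equation}
\sum_{k\le j}\frac{\lambda_k}{z+N_k}+\theta_j\,\frac{\mu_j-\Lambda_j}{z+N_j}.
\end{equation}
This equals $u_j(z)$ when $\theta_j=1$ and is at most $u_0(z)$ when $\theta_j=0$. Hence the integrand never exceeds $\max_{j\in[0:K]}u_j(z)$.

To attain this bound, we must check that the pointwise maximizers occur in the order required of the layers. We have
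\begin{equation}
u_j(z)-u_0(z)=\frac{\mu_j-\Lambda_j}{z+N_j}-\sum_{k>j}\frac{\lambda_k}{z+N_k},
\end{equation}
so receivers with $\mu_j\le\Lambda_j$ can be discarded. For two remaining receivers $i<j$,
\begin{equation}
u_i(z)-u_j(z)=\frac{\mu_i-\Lambda_i}{z+N_i}-\sum_{i<k\le j}\frac{\lambda_k}{z+N_k}-\frac{\mu_j-\Lambda_j}{z+N_j}.
\end{equation}
The ratio $(z+N_i)/(z+N_k)$ is nondecreasing in $z$ for $k\ge i$. Therefore $(z+N_i)(u_i-u_j)$ and $(z+N_i)(u_i-u_0)$ are nonincreasing. List the remaining receivers in increasing order, followed by $0$. Once a later option is at least as good as an earlier one, it stays so for all larger $z$. The last maximizer in the list thus moves only forward as $z$ grows. Assigning each $z$ to that maximizer, with $\theta_j=1$, gives admissible parameters that attain the bound.

\section{Proof of Theorem~\ref{thm:dm}}\label{app:dm}

Only the marginal channels matter, so we may assume that every subchannel is physically degraded in its own order.

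For achievability, draw independently for each $m_0$ and each $l$ a superposition codebook along the Markov chain of the theorem, with cloud center $V_{0,l}^n$ and with layer $k$ indexed by $m_{k,l}$. The analysis of Section~\ref{sec:ach} applies. An incorrect $m_0$ again gives sequences $V_{k,l}^n$ independent of $Y_k^n$. Successive decoding works because $I(V_{j,l};Y_{j,l}|V_{j^-,l})\le I(V_{j,l};Y_{k,l}|V_{j^-,l})$ for $j\le_lk$.

For the converse, define $c_k=\sum_l[I(V_{k,l};Y_{k,l})-\sum_{j\le_lk}\rho_{j,l}]$ and $r_k=\sum_l\rho_{k,l}$. The preceding inequality shows that $c_k\ge0$. The corresponding set $\mathcal{V}$ is convex: appending a time-sharing variable to every auxiliary variable averages the bounds on $\rho_{k,l}$, and makes $I(V_{k,l};Y_{k,l})$ at least its average. By Fano's inequality and separation, it suffices to bound the left-hand side of \eqref{eq:EI} by $\sum_k(\lambda_kc_k+\mu_kr_k)$ for some choice of auxiliary variables.

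We use the same list of slices, the same $\tau_j$ and $w_j$, and the same pivots $\gamma_j$, since these depend only on the orders and the weights. For $e=(l,k)$, put $Y_e=Y_{k,l}$ and $Y_{e^-}=Y_{k^-,l}$, the latter being constant if $k^-=0$. Call $(l,t)$ a cell. If $F$ consists of messages and of outputs outside the cell $(l,t)$, then
\begin{equation}\label{eq:beta}
I\big(X_l(t);Y_e(t)\,\big|\,Y_{e^-}(t),F\big)=H\big(Y_e(t)\,\big|\,Y_{e^-}(t),F\big)-H\big(Y_e(t)\,\big|\,Y_{e^-}(t),X_l(t)\big).
\end{equation}
So this quantity can only decrease when $F$ is enlarged.

Reveal the outputs slice by slice in the order of the list, and within a slice in order of time. Let $F(e,t)$ be the outputs outside the cell $(l,t)$ that are revealed before $Y_e(t)$, and put
\begin{equation}
a_j(e)=\frac1n\sum_{t=1}^nI\big(X_l(t);Y_e(t)\,\big|\,Y_{e^-}(t),U_j,F(e,t)\big).
\end{equation}
By the chain rule and degradedness,
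\begin{equation}
\frac1nI(X^n;Y_{e_1}^n,\ldots,Y_{e_r}^n|U_j)=\sum_{i\le r}a_j(e_i).
\end{equation}
The first $\tau_j$ slices include all of $Y_j^n$. Moreover, $Y_k^n$ is equivalent to the collection of slices whose audience contains $k$. Applying the chain rule to these slices alone and then enlarging the conditioning in \eqref{eq:beta}, we obtain the counterpart of \eqref{eq:greedy}:
\begin{equation}
\frac1nI(X^n;Y_k^n|W_0)\ge\sum_{e:\,k\in\mathcal{A}(e)}a_{m(e)}(e).
\end{equation}
Let $J$ be uniform on $[1:n]$ and independent of everything else, and write $X_l=X_l(J)$ and $Y_{k,l}=Y_{k,l}(J)$. Then $I(X^n;Y_k^n)\le n\sum_lI(X_l;Y_{k,l})$. Consequently, the argument of Section~\ref{sec:upper} gives \eqref{eq:integral}, with $g_j'$ equal to $a_j(e_r)$ on $[r-1,r)$ and with $I(X_l;Y_{k,l})$ in place of $C(\bQ_{k,l},\bS_l)$.

For $j\in[1:K]$, let $T_{j,l}$ consist of $J$, $U_j$, and all outputs of the first $\gamma_j$ slices outside the cell $(l,J)$. Let $T_{0,l}=(T_{1,l},X_l)$. Because the pivots are ordered, $T_{j,l}$ is a function of $T_{j-1,l}$. Also, $T_{0,l}\to X_l\to(Y_{k,l},k\in[1:K])$ is a Markov chain. If $e$ is among the first $\gamma_j$ slices, then $F(e,t)$ is contained in the outputs of those slices outside the cell. Otherwise $F(e,t)$ contains them. By \eqref{eq:beta}, $a_j(e)$ is at least
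\begin{equation}
I(X_l;Y_e|Y_{e^-},T_{j,l})=I(X_l;Y_e|T_{j,l})-I(X_l;Y_{e^-}|T_{j,l})
\end{equation}
in the first case, and at most this value in the second. In view of \eqref{eq:sign}, this is the counterpart of \eqref{eq:compare}.

The telescoping in Section~\ref{sec:pivot} now gives \eqref{eq:EI} with $I(X_l;Y_{k,l}|T_{j,l})$ in place of $C(\bQ_{k,l},\bTh_{j,l})$, and with $\wedge$ selecting the weaker receiver. This mutual information vanishes for $j=0$, and $d_{j,l}(\bQ_{k,l})$ becomes $I(T_{j-1,l};Y_{k,l}|T_{j,l})\ge0$.

Finally, define $\rho_{k,l}$ as in \eqref{eq:assign}. Put $V_{0,l}=T_{K,l}$ and $V_{k,l}=T_{a,l}$, where $a$ and $b$ are given by \eqref{eq:ab}. These variables form the required Markov chain, and $V_{k^-,l}=T_{b,l}$. Hence
\begin{equation}
\rho_{k,l}=I(V_{k,l};Y_{k,l}|V_{k^-,l}),\qquad I(X_l;Y_{k,l})-I(X_l;Y_{k,l}|T_{a,l})=I(V_{k,l};Y_{k,l}).
\end{equation}
The computation in Section~\ref{sec:converse} then bounds the right-hand side of \eqref{eq:EI} by $\sum_k(\lambda_kc_k+\mu_kr_k)$, as required.

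\end{document}
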